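# Non-Convergence and Random Limits for Trace-Reinforced Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the trace-reinforced ant process, random walks are run one after another on a finite weighted graph, from a nest until absorption at a food source. Each walk adds one to the weight of every edge that it has crossed. Kious, Mailler and Schapira (2022) conjectured that, on any finite graph, the normalized weights converge almost surely and that their limit is deterministic. We show that both assertions fail, even for simple series-parallel graphs. On one graph the normalized weights almost surely do not converge. On others there are arbitrarily many limits, each reached with positive probability. The proofs reduce the linearized mean field of the process to that of a small electrical circuit with adaptive conductances.

## 1. Introduction

Absorbed random walks that interact through a shared record of their past arise both as simulation methods and as models of collective learning. In the first role they are used to compute quasi-stationary distributions [4]. In the second they describe ants that communicate by pheromone [6, 7]. In either setting the basic question is whether the shared record, once normalized, settles down. We study this question for the following model.

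Let $G=(V,E)$ be a finite connected graph with distinct vertices $N$ and $F$, and put $W_e(0)=1$ for $e\in E$. Given the past $\mathcal F_n$, walk number $n+1$ starts at $N$, chooses edges with probability proportional to $W(n)$, and is absorbed at $F$. Its *trace* is the set of edges that it crosses. With $\xi_{n+1}\in\{0,1\}^E$ the indicator of the trace, set
$$W(n+1)=W(n)+\xi_{n+1},\qquad w(n)=W(n)/(n+1).$$

This process was introduced by Kious, Mailler and Schapira [7]. They wrote it as a stochastic approximation and proved convergence of $w(n)$ to a deterministic limit for a class of tree-like graphs and for three further examples. They conjectured that this holds on all finite graphs. (Parallel edges into $F$ form a classical Pólya urn and are an evident exception. All graphs below are simple.) Variants in which only one path within the trace is reinforced are studied in [1, 6, 9]. For the loop-erased variant, convergence is known on every series-parallel graph [6].

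Here we disprove the conjecture of [7]. Non-convergence of a reinforced walk was found earlier by Benaïm [2], for vertex reinforcement with a non-symmetric interaction matrix. In the present model each walk is reversible and the graph is the only parameter.

Our approach resembles in part the treatment of interacting absorbed walks by Budhiraja, Fraiman and Waterbury [4]. They regard the pooled occupation measure as a stochastic approximation, remove a fast Markov chain by means of a Poisson equation, and combine a stable linearization with pseudo-trajectory estimates that are uniform over an array. In their setting the linearization is always stable. In ours it contains a large family of auxiliary absorbed chains. Solving their Poisson equations leaves a matrix of fixed size, whose spectrum we control through the choice of graph. When the linearization is stable, a local form of the argument in [4, Section 2] gives convergence at a polynomial rate. When it is unstable, we use the theory of Pemantle [10] and Benaïm [3].

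### 1.1. Description of the graphs

A *circuit* consists of:

- a finite connected simple graph $H$ without bridges, with distinct vertices $N$ and $o$;
- pairs $\{x_b,y_b\}$ of distinct vertices of $H$ and thresholds $\theta_b>0$, for $1\le b\le q$.

For integers $T,\ell\ge2$, the graph $G(T,\ell)$ is obtained from $H$ as follows. Attach a path of length $T$, the *tail*, from $o$ to a new vertex $F$. Then, for each $b$, join $x_b$ to $y_b$ by
$$m_b=\Big\lceil \exp\Big(\frac{\ell}{2T-1+\theta_b}\Big)\Big\rceil \tag{1.1}$$
new, internally disjoint paths of length $\ell$. We call these paths *channels*, and together they form *bundle* $b$.

For $c\in[0,\infty]^q$, give the edges of $H$ unit conductance, and add an edge of conductance $c_b$ between $x_b$ and $y_b$ for each $b$. Let $U_z(c)$ be the potential at $z$ when a unit current enters at $N$ and $o$ is grounded. Define
$$f_b(c)=U_{x_b}(c)+U_{y_b}(c)-\theta_b,\qquad J(c)_{bb'}=c_{b'}\frac{\partial f_b}{\partial c_{b'}}(c).$$
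A point $c$ is *saturated* if, for every $b$,
$$f_b(c)>0\ \Rightarrow\ c_b=\infty,\qquad f_b(c)<0\ \Rightarrow\ c_b=0 .$$
A *strict corner* is a saturated point at which no $f_b$ vanishes.

### 1.2. Statement of results

The first theorem shows that convergence can fail.

**Theorem 1.1.** *There is a finite simple series-parallel graph, with terminals $N$ and $F$, on which $w(n)$ almost surely does not converge.*

The second shows that a limit, when it exists, need not be deterministic.

**Theorem 1.2.** *For every $q\ge1$ there is a finite simple series-parallel graph, with terminals $N$ and $F$, on which $w(n)$ converges with positive probability to each of $2^q$ distinct vectors.*

Both are deduced in Section 5 from the following result.

**Theorem 1.3.** *Fix a circuit. There are $T_0$ and a function $\ell_0$ such that the following hold on $G(T,\ell)$ whenever $T\ge T_0$ and $\ell\ge\ell_0(T)$.*

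*(i) Suppose that every saturated point $c$ lies in $(0,\infty)^q$ and that $J(c)$ has an eigenvalue with positive real part. Then $w(n)$ almost surely does not converge.*

*(ii) There are $\beta>0$ and distinct vectors $w^c$, indexed by the strict corners $c$, such that each of the events $\{|w(n)-w^c|=O(n^{-\beta})\}$ has positive probability.*

**Remark 1.1.** Informally, the conductances of the bundles evolve in logarithmic time according to $\dot c_b=c_bf_b(c)/(2T)$. In the circuit used for Theorem 1.1, two bundles behave as prey and predator. This picture is only motivation. The proofs concern equilibria and their linearizations.

**Remark 1.2.** The graphs are very large, and we have not looked for small examples. We do not identify the limit set in Theorem 1.1, and we do not claim almost sure convergence in Theorem 1.2.

### 1.3. Decomposition and linearization

Every walk crosses the whole tail, so $w_e(n)=1$ on the tail for all $n$. From now on, weight vectors are indexed by the set $E^\circ$ of the remaining edges.

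Let $p_e(w)$ be the probability that a walk with weights $w$ crosses $e$, and let $h(w)=p(w)-w$. With $\gamma_n=1/(n+1)$,
$$w(n+1)=w(n)+\gamma_{n+1}\big(h(w(n))+\epsilon_{n+1}\big), \tag{1.2}$$
where the $\epsilon_{n+1}=\xi_{n+1}-p(w(n))$ are bounded martingale differences. The field $h$ is smooth on $(0,\infty)^{E^\circ}$, and we call its zeros there *equilibria*. At an equilibrium, $\nabla h(w)$ is conjugate by $\operatorname{diag}(w)$ to $\Lambda-I$, where
$$\Lambda_{ee'}=\frac{\partial\log p_e}{\partial\log w_{e'}}(w). \tag{1.3}$$

### 1.4. Notation

A *strand* is either a channel or a single edge of $H$. For a strand $\pi$ with endpoints $x,y$, we number its edges $k=1,2,\dots$ starting from $x$, and write
$$r_k=1/w_k,\qquad \rho=\rho^\pi=\sum_k r_k .$$
For an edge of $H$ we choose $x$ to be an endpoint nearest to $o$ in $H$. The conductance of bundle $b$ is $c_b(w)=\sum_\pi1/\rho^\pi$, summed over its channels. Put
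$$K=\{w:\ 2^{-k}\le w_k\le1\text{ for the $k$-th edge of every strand}\}.$$

In Sections 2 and 3, constants $C$ and those implicit in $O(\cdot)$ depend only on the circuit. Throughout, $T$ is large in terms of the circuit, and $\ell\ge\ell_0(T)\ge T$. The function $\ell_0$ will be enlarged finitely many times. Inequalities between vectors are coordinatewise.

### 1.5. Organization

Section 2 locates the possible limits of the process. Section 3 determines their stability. Section 4 returns to the random process and proves Theorem 1.3. Section 5 gives the two families of circuits.

## 2. Equilibria of the mean field

In this section we show that any limit of $w(n)$ is an equilibrium in $K$, and that the bundle conductances of such an equilibrium are close to a saturated point.

### 2.1. Crossing probabilities

Consider $H$ with conductances $w$, together with additional edges of conductances $c_b$. Let $g(z,z')$ be the potential at $z'$ when a unit current enters at $z$ and $o$ is grounded. Let $g^\pi$ be the same function, for $c=c(w)$, after the strand $\pi$ has been deleted. For a channel in bundle $b$, deletion replaces $c_b$ by $c_b-1/\rho^\pi$.

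We use the following standard facts [8, Chapters 2 and 3]. The function $g$ is symmetric, $0\le g(z,z')\le g(z,z)$, and $g(z,z)$ is at most the resistance of any path from $z$ to $o$. If $a$ is the conductance of an edge $\{x,y\}$, then differentiating the inverse of the grounded Laplacian gives
$$\partial_a g(z,z')=-\big(g(z,x)-g(z,y)\big)\big(g(z',x)-g(z',y)\big).$$
A unit current flow carries at most one unit along any edge. Hence, if the weights on $H$ are at least $1/2$, then with $C_0=2|V(H)|$,
$$0\le g\le C_0,\qquad |\partial_a g|\le\min(C_0^2,a^{-2}). \tag{2.1}$$
The same bounds hold for $g^\pi$, because $H$ has no bridges. By (2.1), $g$ extends continuously to $c\in[0,\infty]^q$, jointly with the weights on $H$.

Fix a strand $\pi$ from $x$ to $y$, abbreviate $g=g^\pi$, and define
$$A_k=g(x,x)-g(x,y)+\sum_{j\le k}r_j,\qquad B_k=g(y,y)-g(x,y)+\sum_{j\ge k}r_j,$$
$$s_k=\frac{A_k}{A_k+B_k},\qquad R_k=\frac{A_kB_k}{A_k+B_k}=(1-s_k)A_k=s_kB_k .$$

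**Lemma 2.1.** *The probability of crossing the $k$-th edge of $\pi$ is*
$$p_k(w)=\frac{T+(1-s_k)g(N,x)+s_kg(N,y)}{T+g(x,y)+R_k}. \tag{2.2}$$

*Proof.* Replace the edge by two edges of conductance $w_k$, which join its two endpoints to a new absorbing vertex $\partial$. Then $p_k$ is the probability of absorption at $\partial$. This equals the current into $\partial$ when a unit current enters at $N$ and both $F$ and $\partial$ are grounded.

The two parts of the strand are now resistors from $x$ and $y$ to $\partial$, with resistances $\sum_{j\le k}r_j$ and $\sum_{j\ge k}r_j$. Let $i_x,i_y$ be their currents, so that $p_k=i_x+i_y$. The rest of the network, grounded at $F$, has Green function $T+g$ on $H$. By superposition, the potential at $z\in V(H)$ is
$$T+g(N,z)-(T+g(x,z))i_x-(T+g(y,z))i_y .$$
Ohm's law for the two resistors therefore gives
$$A_ki_x=T+g(N,x)-(T+g(x,y))p_k,$$
$$B_ki_y=T+g(N,y)-(T+g(x,y))p_k .$$
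Multiply these by $1-s_k$ and $s_k$ respectively, and add. The left side becomes $R_kp_k$, and (2.2) follows. ∎

Since $R_k\le A_k$, we obtain
$$p_k(w)\ge\frac{T}{T+g^\pi(x,x)+r_1+\dots+r_k}. \tag{2.3}$$

### 2.2. Possible limits

**Lemma 2.2.** *Almost surely on the event that $w(n)$ converges, the limit is an equilibrium in $K$.*

*Proof.* Denote the limit by $w$. The strong law for bounded martingale differences gives
$$w=\lim_{n\to\infty}\frac1n\sum_{j<n}p(w(j)). \tag{2.4}$$
It therefore suffices to show that $w\in K$.

We argue by induction. We first take the edges of $H$, in order of the distance from $x$ to $o$, and then the edges of each channel in order. Let $e$ be the $k$-th edge of its strand $\pi$. By the induction hypothesis, the upper limit of $g^\pi(x,x)+r_1+\dots+r_{k-1}$ is at most $L=C_0+2^k$. Thus (2.3) gives
$$p_e(w(n))\ge\frac{Tw_e(n)}{1+(T+L+o(1))w_e(n)}. \tag{2.5}$$

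Suppose that $w_e=0$. Then eventually $p_e(w(n))\ge2W_e(n)/(n+1)$. Hence $S_n=\sum_{j<n}p_e(w(j))$ diverges, and Lévy's extension of the Borel–Cantelli lemma gives $W_e(n)/S_n\to1$. It follows that $S_{n+1}-S_n\ge3S_n/(2n)$ for large $n$. This contradicts $S_n\le n$.

So $w_e>0$. Now (2.4) and (2.5) give $w_e\ge(T-1)/(T+L)$, which is at least $2^{-k}$ when $T\ge C_0+4$. ∎

### 2.3. The resistance of a channel

The next lemma explains the choice (1.1). For later use, we allow $g$ to be computed with arbitrary bundle conductances.

**Lemma 2.3.** *Let $g$ be a Green function as in Section 2.1, with weights at least $1/2$ on $H$. Suppose that the weights of a channel equal the right side of (2.2) for all $k$. Then*
$$\Big|\frac{\ell}{\log\rho}-\big(2T-1+g(N,x)+g(N,y)\big)\Big|\le\frac1T .$$

*Proof.* The right side of (2.2) is a probability, so $r_k\ge1$ and $\rho\ge\ell$. Also
$$\frac{R_k}{2T}\le r_k\le2+\frac{R_k}{T}. \tag{2.6}$$

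Let $k_0$ be the number of indices with $A_k\le B_k$. These form an initial segment, on which $A_k/2\le R_k\le A_k$. By (2.6), the increments
$$\log A_k-\log A_{k-1}=-\log(1-r_k/A_k),\qquad 2\le k\le k_0,$$
lie between $1/(4T)$ and $C$.

Fix a small $\eta>0$. Since $1\le A_k\le\rho+C_0$, the number of $k\le k_0$ with $A_k\notin[1/\eta,\eta\rho]$ is bounded in terms of $T$ and $\eta$. If $A_k\in[1/\eta,\eta\rho]$, then $s_k\le\eta$. In that case $k\le k_0$, and (2.2) gives
$$\frac{r_k}{A_k}=\frac1{T+g(N,x)}+O(\eta).$$

Put $\varphi(v)=-1/\log(1-1/v)$. Summing the increments, and letting first $\ell\to\infty$ and then $\eta\to0$, we find
$$k_0/\log\rho-\varphi(T+g(N,x))\to0 .$$
For fixed $T$ this convergence is uniform in $g$ and in the weights. The same argument from the other end shows that $(\ell-k_0)/\log\rho-\varphi(T+g(N,y))\to0$. Since $\varphi(v)=v-\frac12-\frac1{12v}+O(v^{-2})$, the lemma follows for $\ell\ge\ell_0(T)$. ∎

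Combining the lemma with (1.1) gives a number $\delta=\delta(T)>0$ with the following property. If the lemma applies to every channel of bundle $b$, each with its own $g$, then
$$\begin{aligned}
g(N,x_b)+g(N,y_b)&\ge\theta_b+2/T\ \text{ for all these channels}&&\Longrightarrow\quad c_b\ge e^{\delta\ell},\\
g(N,x_b)+g(N,y_b)&\le\theta_b-2/T\ \text{ for all these channels}&&\Longrightarrow\quad c_b\le e^{-\delta\ell}.
\end{aligned} \tag{2.7}$$
We enlarge $\ell_0$ so that $\delta\ell_0(T)\ge T$.

**Corollary 2.4.** *Along any sequence of equilibria $w\in K$ with $T\to\infty$ and $\ell\ge\ell_0(T)$, the weights on $H$ tend to one, and every limit point of $c(w)$ in $[0,\infty]^q$ is saturated.*

*Proof.* For an edge of $H$, (2.3) gives $w_e\ge T/(T+C_0+2)$. Suppose that $c(w)\to c^*$. Since $1/\rho^\pi\le1/\ell$, (2.1) shows that $g^\pi(N,\cdot)\to U(c^*)$ uniformly over channels. Now apply (2.7). ∎

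## 3. Analysis of the linearized evolution

We now study the matrix $\Lambda$ of (1.3) at an equilibrium $w\in K$. Section 3.1 isolates an absorbed Markov chain on each channel. Sections 3.2 and 3.3 treat the unstable and the stable case.

### 3.1. The absorbed chain and its Poisson equation

For a strand $\pi$, again with $g=g^\pi$, put
$$\psi_k=s_k(1-s_k),\qquad \kappa_k=\frac{T}{T+R_k},\qquad \mu^\pi_k=\frac{r_k}{\rho},$$
$$P_{kj}=r_j\,\frac{(1-s_k)^2\,1_{\{j\le k\}}+s_k^2\,1_{\{j\ge k\}}}{T+g(x,y)+R_k}.$$
For $u\in\mathbb R^{E^\circ}$, a dot denotes the derivative at $t=0$ along the curve $(w_ee^{tu_e})_e$. We write $|\dot g|$ for the largest absolute entry of $\dot g$.

**Lemma 3.1.** *On each strand,*
$$(\Lambda u)_k=(Pu)_k+(Du)_k+\frac{(1-s_k)\dot g(N,x)+s_k\dot g(N,y)}{T}+O\Big(\Big(\frac{\kappa_k}{T}+\frac1{T^2}\Big)|\dot g|\Big). \tag{3.1}$$
*Here the matrix $D$ acts within the strand and satisfies $\sum_j|D_{kj}|\le C\psi_k/T$. The rows of $\Lambda$ indexed by edges of $H$ have absolute sums $O(1/T)$.*

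*Proof.* We differentiate the logarithm of (2.2), using
$$\dot A_k=-\sum_{j\le k}r_ju_j+O(|\dot g|),\qquad \dot B_k=-\sum_{j\ge k}r_ju_j+O(|\dot g|),$$
$$\dot R_k=(1-s_k)^2\dot A_k+s_k^2\dot B_k,\qquad \dot s_k=\psi_k\big(\dot A_k/A_k-\dot B_k/B_k\big).$$

The denominator contributes $(Pu)_k+O(\kappa_k|\dot g|/T)$. The numerator equals $T+O(1)$. Its variation through $s_k$ contributes $(Du)_k+O(|\dot g|/(TR_k))$, and $1/R_k\le3\kappa_k$ because $R_k\ge1/2$. Its variation through $g(N,\cdot)$ gives the third term of (3.1), with error $O(|\dot g|/T^2)$.

Finally, (2.1) gives $|\dot g|\le C\max_e|u_e|$. For an edge of $H$ we also have $P_{11}\le2/T$. This proves the last assertion. ∎

Now let $\pi$ be a channel. Since $(1-s_k)^2A_k+s_k^2B_k=R_k$, we have
$$1-2\kappa\le P1\le1-\kappa . \tag{3.2}$$
Thus $P$ is the transition matrix of an absorbed chain. For $\operatorname{Re}z\ge0$ put
$$Q_z=((1+z)I-P)^{-1}=\sum_{j\ge0}(1+z)^{-j-1}P^j .$$
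The matrix $Q=Q_0$ solves the Poisson equation $(I-P)Q=I$. We have $|Q_zv|\le Q_{\operatorname{Re}z}|v|\le Q|v|$, and $Q_t1\le1/t$ for $t>0$.

**Lemma 3.2.** *On every channel:*

*(i) $Q\kappa\le1$, $\ Q\psi\le C$ and $Q1\le C\ell$.*

*(ii) If $\operatorname{Re}z\ge T^{-2}$, then $z\,\mu^\pi Q_z1=1+O(1/T)$ and $z\,\mu^\pi Q_zs=\frac12+O(1/T)$.*

*Proof.* We compare $P$ with the operator
$$\bar P\phi(t)=\frac{1-t}{t}\int_0^t\phi+\frac{t}{1-t}\int_t^1\phi ,$$
which is a place-dependent version of a chain of Diaconis and Freedman [5]. Direct integration gives $\bar P\phi=\phi$ for $\phi(t)=t$, and $\bar P\phi=\frac23\phi$ for $\phi(t)=t(1-t)$. Let $\phi$ be either of these functions.

The number $\sigma=A_{k-1}+B_k$ does not depend on $k$, and equals $\rho+O(1)$. The interval $[A_{k-1}/\sigma,A_k/\sigma]$ has length $r_k/\sigma$ and contains $s_k=A_k/(\sigma+r_k)$. These intervals tile $[0,1]$, apart from two end pieces of length $O(1/\sigma)$. By (2.6), $r_j\le2+A_k/T$ for $j\le k$. Comparing a Riemann sum with its integral gives
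$$\sum_{j\le k}r_j\phi(s_j)=\frac{A_k}{s_k}\int_0^{s_k}\phi\ -\ \sigma\int_0^{A_0/\sigma}\phi\ +\ O\Big(\frac{A_k(2+A_k/T)}{\sigma}\Big).$$
The subtracted term lies in $[0,C_0]$. The symmetric estimate holds for the sum over $j\ge k$.

Using $(1-s_k)A_k=s_kB_k=R_k\le2\sigma\psi_k$, we obtain
$$\sum_jP_{kj}\phi(s_j)=\frac{R_k}{T+g(x,y)+R_k}\,\bar P\phi(s_k)-\zeta_k+O\Big(\frac1\rho+\frac{\psi_k}T\Big),\qquad 0\le\zeta_k\le C\kappa_k .$$
Since $1/\rho\le C\kappa_k$, it follows that, for large $T$,
$$P\psi\le\tfrac34\psi+C/\rho,\qquad |Ps-s|\le C(\kappa+\psi/T). \tag{3.3}$$
The same tiling, whose mesh is $O(1/T)$, gives $\mu^\pi s=\frac12+O(1/T)$.

*Proof of (i).* The bound $Q\kappa\le1$ follows from (3.2). For $j=\lceil4\log\rho\rceil$, iteration of (3.3) gives $P^j\psi\le C/\rho$. Since $P1\le R/T\le2\sigma\psi/T$, we get $P^{j+1}1\le C/T\le1/2$. Hence $Q1\le2(j+1)\le C\log\rho\le C\ell$, where the last step uses $w\in K$.

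Finally, (3.3) gives $\psi/4\le(I-P)\psi+C/\rho$. Applying $Q$ shows that $Q\psi\le C$.

*Proof of (ii).* For any vector $v$ we have $zQ_zv=v+Q_z(Pv-v)$. In view of (3.2), (3.3) and (i), it suffices to prove
$$\mu^\pi Q_{T^{-2}}\kappa\le1/T. \tag{3.4}$$

Let $L>0$. If $R_j\le L$, then $A_j\le2L$ or $B_j\le2L$. Hence $\sum_{j:R_j\le L}r_j\le4L$. We also have $\kappa_j\le1_{\{R_j\le L\}}+T/L$ and $P_{kj}\le r_j\kappa_k/T$. The numbers $a_i=\mu^\pi P^i\kappa$ therefore satisfy
$$a_0\le4L/\rho+T/L,\qquad a_{i+1}\le4La_i/T+T/L .$$
Optimizing over $L$ gives $a_0\le4\sqrt{T/\ell}$ and $a_{i+1}\le4\sqrt{a_i}$.

For fixed $T$ and $i$, it follows that $a_i\to0$ as $\ell\to\infty$, uniformly over channels and equilibria. Since $a_i\le1$, dominated convergence gives (3.4) for $\ell\ge\ell_0(T)$. ∎

### 3.2. Unstable equilibria

**Proposition 3.3.** *Under the hypothesis of Theorem 1.3(i), if $T$ is large and $\ell\ge\ell_0(T)$, then $\nabla h(w)$ has an eigenvalue with positive real part at every equilibrium $w\in K$.*

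*Proof.* Suppose that there is a sequence of counterexamples with $T\to\infty$. By Corollary 2.4 we may assume that $c(w)\to c^*$, where $c^*\in(0,\infty)^q$ is saturated. All limits below are taken along this sequence. We use the norm
$$\|u\|=\max\Big(\sqrt T\max_{e\text{ in }H}|u_e|,\ \max_{e\text{ in a channel}}|u_e|\Big).$$

Let $\mu_b=\sum_\pi\mu^\pi/(c_b\rho^\pi)$, summed over the channels of bundle $b$. This is a probability vector, and $\dot c_b=c_b\,\mu_bu$. Deleting one channel changes $c_b$ by at most $1/\ell$, and changes $\dot c_b$ by at most $\|u\|/\ell$. Consequently, uniformly over channels,
$$\dot g^\pi(N,v)=\sum_bU_{v,b}\,\mu_bu+o(\|u\|),\qquad U_{v,b}=c_b^*\,\frac{\partial U_v}{\partial c_b}(c^*).$$

Define $\Phi_b(k)=(1-s_k)U_{x,b}+s_kU_{y,b}$ on a channel from $x$ to $y$, and $\Phi_b=0$ on $H$. Extend $P$ to $E^\circ$ as a block diagonal matrix, using the zero block on $H$, and extend $Q_z$ accordingly. By Lemma 3.1,
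$$\Lambda=P+\frac1T\sum_b\Phi_b\,\mu_b+Z,$$
where $|(Zu)_e|\le C\|u\|/T$ on $H$, while on the channels
$$|(Zu)_k|\le\frac{C(\psi_k+\kappa_k)+o(1)}{T}\,\|u\| .$$

Put $z=\lambda/T$, with $\lambda$ in a compact subset of $\{\operatorname{Re}\lambda>0\}$. Then $\|Q_z\|=O(T)$. Together with Lemma 3.2(i), this gives $\|Q_zZ\|\to0$ uniformly in $\lambda$. Thus $(1+z)I-P-Z$ is invertible. By Sylvester's determinant identity, $(1+z)I-\Lambda$ is singular exactly when $\det(I_q-M(\lambda))=0$, where
$$M(\lambda)_{bb'}=\frac1T\,\mu_b(I-Q_zZ)^{-1}Q_z\Phi_{b'}=\frac1T\,\mu_bQ_z\Phi_{b'}+o(1).$$
Lemma 3.2(ii) now gives, uniformly in $\lambda$,
$$M(\lambda)_{bb'}\to\frac{U_{x_b,b'}+U_{y_b,b'}}{2\lambda}=\frac{J(c^*)_{bb'}}{2\lambda}.$$

The holomorphic function $\det(I_q-J(c^*)/(2\lambda))$ is not identically zero, and by hypothesis it vanishes somewhere in the open right half-plane. By Hurwitz's theorem, $\det(I_q-M(\lambda))$ eventually has a zero $\lambda$ there too. Then $\lambda/T$ is an eigenvalue of $\Lambda-I$ with positive real part, a contradiction. ∎

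### 3.3. Stable equilibria

**Proposition 3.4.** *Let $c^*$ be a strict corner. If $T$ is large and $\ell\ge\ell_0(T)$, there is an equilibrium $w\in K$ such that*
$$c_b(w)\le e^{-\delta\ell}\ \text{ if }c_b^*=0,\qquad c_b(w)\ge e^{\delta\ell}\ \text{ if }c_b^*=\infty, \tag{3.5}$$
*and all eigenvalues of $\nabla h(w)$ have negative real part.*

*Proof.* We first prove existence. For $\eta\in(0,1/2)$, let $O=\prod_bO_b$, where $O_b=[0,\eta]$ if $c_b^*=0$ and $O_b=[1/\eta,\infty]$ if $c^*_b=\infty$. By continuity we can fix $\eta$ with the following property. Whenever $c\in O$ and the weights on $H$ lie in $[1-\eta,1]$, each number $g(N,x_b)+g(N,y_b)-\theta_b$ has the sign of $f_b(c^*)$ and modulus at least $\eta$.

Define $\tilde p$ by (2.2), except that the bundle conductances entering $g^\pi$ are replaced by their nearest points in $O$. This map is continuous on $K$. Each of its coordinates is a crossing probability in some network, so $\tilde p\le1$. As in (2.3),
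$$1/\tilde p_k\le1+(C_0+2^{k+1}-2)/T\le2^k\quad\text{on }K.$$
So $\tilde p$ maps $K$ into itself, and has a fixed point $w$ by Brouwer's theorem.

The weights of $w$ on $H$ are at least $1-C/T$. For large $T$, (2.7) therefore gives (3.5). For large $\ell$, (3.5) implies that the bundle conductances lie in $O$, even after one channel is deleted. Hence $p(w)=\tilde p(w)=w$.

For stability we use the maximum norm. Write $\Lambda=\Lambda_0+\Lambda_1$, where $\Lambda_1$ collects the terms that come from the dependence of the functions $g^\pi$ on channel weights. By (2.1), $c_b|\partial_{c_b}g|\le C\min(c_b,1/c_b)$. Thus (3.5) gives $\|\Lambda_1\|\le Ce^{-\delta\ell}$.

The matrix $\Lambda_0$ is block triangular. Its rows on $H$ involve only coordinates on $H$, and have absolute sums at most $1/2$. Its rows on a channel consist of the block $P+D$, together with entries on $H$ of bounded total size.

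Let $\operatorname{Re}z\ge0$. Lemma 3.2(i) gives $\|Q_zD\|\le C/T\le1/2$ and $\|Q_z\|\le C\ell$. Hence $\|((1+z)I-\Lambda_0)^{-1}\|\le C\ell$. Once $\ell e^{-\delta\ell}$ is small, it follows that $(1+z)I-\Lambda$ is invertible for every such $z$. ∎

## 4. From the mean field to the process

In this section the graph $G(T,\ell)$ is fixed, and constants may depend on it.

### 4.1. The process as a pseudo-trajectory sequence

The next proof adapts the argument of [4, Section 2], which builds on [3]. The array is indexed here by the time at which the process is brought near the equilibrium.

**Lemma 4.1.** *Let $w^*$ be an equilibrium at which all eigenvalues of $\nabla h$ have negative real part. Then, for some $\beta>0$, the event $\{|w(n)-w^*|=O(n^{-\beta})\}$ has positive probability.*

*Proof.* Let $\Psi$ be the flow of $h$. Choose $r>0$ so that $h$ is Lipschitz on the ball of radius $2r$ about $w^*$. By linear stability there are $r_0,t_0>0$ such that, whenever $|v-w^*|\le r_0$,
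$$\sup_{t\ge0}|\Psi_t(v)-w^*|\le C|v-w^*|\le r/2,\qquad |\Psi_{t_0}(v)-w^*|\le\tfrac12|v-w^*| .$$

Put $\tau_n=\sum_{k\le n}\gamma_k=\log n+O(1)$ and $t_{n,j}=\tau_n+jt_0$. Let $\hat w$ be the piecewise linear path with $\hat w(\tau_k)=w(k)$. Let $\Delta_{n,j}$ be the largest norm of a partial sum of the terms $\gamma_k\epsilon_k$ with $t_{n,j}<\tau_k\le t_{n,j+1}$. Over these indices $\sum\gamma_k^2\le Ce^{-t_{n,j}}$. Doob's inequality therefore gives
$$\mathbf P\big(\Delta_{n,j}>e^{-t_{n,j}/3}\text{ for some }j\ge0\mid\mathcal F_n\big)\le C\sum_{j\ge0}e^{-t_{n,j}/3}\le Cn^{-1/3}. \tag{4.1}$$

Work on the complementary event, and put $d_j=|\hat w(t_{n,j})-w^*|$. If $d_j\le r_0$, then (1.2) and Grönwall's lemma give
$$|\hat w(t_{n,j}+t)-\Psi_t(\hat w(t_{n,j}))|\le Ce^{-t_{n,j}/3},\qquad0\le t\le t_0 .$$
This holds at first up to the exit time from the ball of radius $r$. For large $n$, the estimate itself shows that no exit occurs. In particular,
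$$d_{j+1}\le d_j/2+Ce^{-t_{n,j}/3}.$$
If $n$ is large and $d_0\le r_0$, it follows that all $d_j\le r_0$ and that $\hat w(t)\to w^*$ exponentially fast in $t$. This is a polynomial rate for the sequence $w(\cdot)$.

It remains to show that $d_0\le r_0$ with positive probability. The vector $w^*=p(w^*)$ is a convex combination of indicators of possible traces, and any finite sequence of possible traces has positive probability. Hence $|w(n)-w^*|\le C/n$ with positive probability, for every $n$. Taking $n$ large and using (4.1) completes the proof. ∎

### 4.2. Avoidance of unstable equilibria

We have not shown that the equilibria are isolated, so we use Benaïm's extension of Pemantle's theorem [10] to sets. The case that we need is the following.

**Theorem 4.2** ([3, Theorem 9.1]). *Let $x_n$ satisfy a recursion of the form (1.2) in $\mathbb R^d$, with a smooth compactly supported field $h$ and bounded martingale differences $\epsilon_n$. Let $\Gamma$ be a compact set of zeros of $h$, contained in a locally invariant $C^2$ submanifold $S$ of positive codimension. Assume that:*

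*(a) For $v\in\Gamma$, the tangent space of $S$ at $v$ has a complement that depends continuously on $v$, is invariant under $e^{t\nabla h(v)}$, and is expanded by it at a uniform exponential rate.*

*(b) For some $b_0>0$, we have $\mathbf E[\langle\epsilon_{n+1},a\rangle^+\mid\mathcal F_n]\ge b_0$ for all unit vectors $a$, whenever $x_n$ lies in a fixed neighborhood of $\Gamma$.*

*Then $\mathbf P(\operatorname{dist}(x_n,\Gamma)\to0)=0$.*

**Lemma 4.3.** *Let $w^*$ be an equilibrium at which $\nabla h$ has an eigenvalue with positive real part. Then $w^*$ has a neighborhood such that, almost surely, $w(n)$ does not converge to any equilibrium in that neighborhood.*

*Proof.* Let $S$ be a $C^2$ local center-stable manifold at $w^*$ [11]. It is locally invariant, and it contains every point whose forward orbit stays sufficiently near $w^*$. It therefore contains the set $\Gamma$ of equilibria in a small closed ball about $w^*$.

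The unstable eigenvalues of $\nabla h(w^*)$ are separated from the rest of the spectrum. Their spectral subspace thus continues to a continuous family of invariant subspaces for $\nabla h(v)$, $v\in\Gamma$. If the ball is small, these subspaces are complementary to $S$ and uniformly expanded. This verifies (a).

For a unit vector $a$, choose $e\in E^\circ$ with $|a_e|\ge|E^\circ|^{-1/2}$. The edge $e$ is not a bridge and $F$ is a leaf, so both $E$ and $E\setminus\{e\}$ are possible traces. Near $w^*$ each has probability at least some $b_1>0$. The two corresponding values of $\langle\epsilon_{n+1},a\rangle$ differ by $|a_e|$. Since the noise is centered,
$$\mathbf E[\langle\epsilon_{n+1},a\rangle^+\mid\mathcal F_n]=\tfrac12\,\mathbf E\big[|\langle\epsilon_{n+1},a\rangle|\bigm|\mathcal F_n\big]\ge\tfrac12b_1|E^\circ|^{-1/2}.$$
This verifies (b).

To localize, extend $h$ from a slightly larger ball to a smooth compactly supported field. For each $n_0$, follow $w(n)$ from time $n_0$ until it first lies outside that ball. Then continue the recursion with the extended field and with independent noise, uniform on the unit ball. Theorem 4.2 applies to each of these processes. A union over $n_0$ gives $\mathbf P(\operatorname{dist}(w(n),\Gamma)\to0)=0$. ∎

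### 4.3. Proof of Theorem 1.3

For (i), Lemma 2.2 shows that any limit of $w(n)$ belongs almost surely to the compact set of equilibria in $K$. By Proposition 3.3, this set is covered by finitely many of the neighborhoods given by Lemma 4.3. Convergence therefore has probability zero.

For (ii), let $w^c$ be the equilibrium that Proposition 3.4 associates with the strict corner $c$. These equilibria are distinct by (3.5), and Lemma 4.1 applies to each of them. ∎

## 5. Two families of circuits

### 5.1. Proof of Theorem 1.1

Let $H$ be formed by joining three vertices $N,u,v$ to $o$ by $6$, $6$ and $4$ paths of length two, respectively. With unit weights, the resulting conductances to $o$ are $3$, $3$ and $2$. Take the pairs $\{N,u\}$ and $\{u,v\}$, with thresholds
$$\theta_1=3/10,\qquad\theta_2=3/20 .$$

The graph $G(T,\ell)$ is simple and series-parallel. To build it, put the second bundle in series with the paths from $v$ to $o$, and add the paths from $u$ to $o$ in parallel. Put the first bundle in series with the result, add the paths from $N$ to $o$ in parallel, and attach the tail.

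We parametrize $c\in[0,\infty]^2$ by
$$Y=\frac{c_2}{c_2+2}\in[0,1],\qquad X=\frac{c_1}{c_1+3+2Y}\in[0,1].$$
The series and parallel laws give $U_v=YU_u$, $U_u=XU_N$ and $U_N=1/(3+3X+2XY)$. Hence
$$f_1=\frac{1+X-6XY}{10\,(3+3X+2XY)},\qquad f_2=\frac{11X+14XY-9}{20\,(3+3X+2XY)} .$$

Consider a saturated point.

- If $Y=0$, then $f_1>0$, so $X=1$. But then $f_2>0$, which forces $Y=1$, a contradiction.
- If $Y=1$, then $f_2\ge0$, so $X\ge9/25$. But then $f_1<0$, which forces $X=0$, a contradiction.
- If $0<Y<1$, then $f_2=0$, so $X=9/(11+14Y)\in(0,1)$. Hence $f_1=0$ as well, and the two equations give $X=Y=1/2$.

The only saturated point is therefore $c=(4,2)$. By the chain rule through $(X,Y)$,
$$J(4,2)=\frac1{100}\begin{pmatrix}-4&-6\\18&7\end{pmatrix}\begin{pmatrix}1/4&-1/32\\0&1/4\end{pmatrix}=\frac1{1600}\begin{pmatrix}-16&-22\\72&19\end{pmatrix}.$$
The trace is positive, so some eigenvalue has positive real part. Theorem 1.3(i) now applies. ∎

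### 5.2. Proof of Theorem 1.2

Put $N_0=o$ and $N_q=N$. For $1\le b\le q$, join two new vertices $N_b$ and $u_b$ to $N_{b-1}$ by $4$ and $2$ paths of length $2\cdot100^b$, respectively. This defines $H$. Take the pairs $\{N_b,u_b\}$, with thresholds $\theta_b=\frac35\,100^b$. The graph $G(T,\ell)$ is simple, and it consists of $q$ series-parallel blocks in series with the tail.

The whole unit current passes through each block. With $X_b=c_b/(c_b+100^{-b})$,
$$U_{N_b}-U_{N_{b-1}}=\frac{100^b}{2+X_b},\qquad U_{u_b}-U_{N_{b-1}}=\frac{100^bX_b}{2+X_b}.$$
Consequently
$$f_b=2U_{N_{b-1}}+100^b\Big(\frac{1+X_b}{2+X_b}-\frac35\Big),\qquad 0\le2U_{N_{b-1}}<\frac{100^b}{99}.$$

The bracket equals $-1/10$ when $c_b=0$, and $1/15$ when $c_b=\infty$. So all $2^q$ points of $\{0,\infty\}^q$ are strict corners, and Theorem 1.3(ii) applies. ∎
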